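\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}
\title[Taylor polynomials and the exceptional set]{Taylor polynomials and the algebraic exceptional set of a three-component plane curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caporaso and Turchet proved that a nodal plane curve with three components and degree at least four has finitely many hyper-bitangent curves, all rational, and has none if it is general of degree at least five. We give a short proof, with the same or better bounds. A count of zeros and poles shows that a hyper-bitangent curve other than a line is the graph of a Taylor polynomial of one of the components. No blow-ups, $\delta$-invariants or genus formulas are needed.
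\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This note is about complex plane curves having at most two branches along a fixed reduced curve $B\subset\PP^2$. Writing $\nu_C:C^\nu\to C$ for the normalization, one calls an integral curve $C$ \emph{hyper-bitangent} to $B$ if $\nu_C^{-1}(C\cap B)$ has at most two points. Such curves form a set $\Hyp(B,2)$, whose rational members make up the \emph{algebraic exceptional set} $\cE(B)$; see \cite{Lang}. The conjectures of Lang and Vojta on the surface $\PP^2\setminus B$ predict the following.

\begin{conjecture}
The set $\cE(B)$ is finite for every nodal plane curve $B$ of degree at least $4$.
\end{conjecture}

For $B$ very general of degree at least $5$, the set $\cE(B)$ is empty by \cite{XChen} and \cite{PR}. For $B$ with three components, the problem was first approached through diophantine methods over function fields. Corvaja and Zannier \cite{CZ08,CZ13} bounded the degree of the curves in $\cE(B)$, and Guo, Nguyen, Sun and Wang \cite{GNSW} produced an explicit proper closed subset containing them. Caporaso and Turchet \cite{CT} then found a geometric argument which makes no assumption on the genus of $C$; they also point to \cite{CZ00} for the case where two components are lines. Our purpose is to give a simpler proof of their main theorem, which we state with an explicit bound.

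\begin{thm*}[Caporaso--Turchet]
Suppose that $B\subset\PP^2$ is a nodal curve with exactly three irreducible components, of degrees $b_1,b_2,b_3$, and that $b:=b_1+b_2+b_3\geq4$.
\begin{enumerate}[(a)]
\item Every curve hyper-bitangent to $B$ is rational: $\Hyp(B,2)=\cE(B)$.
\item There are at most $3(b_1b_2+b_1b_3+b_2b_3)$ such curves.
\item There are none if $b\geq5$ and $B$ is general.
\end{enumerate}
\end{thm*}

Here ``general'' refers to a dense Zariski open set of triples of curves of degrees $b_1,b_2,b_3$. As in \cite{CT}, the proof allows arbitrary singularities away from the points where two components meet. We also recover the finer bounds of \cite{CT} on the number and the degree of the curves, and improve one of them; see Proposition~\ref{lines} and Theorems~\ref{higher} and~\ref{general}.

The difficulty lies with curves $C$ of degree $d\geq2$. B\'ezout's theorem shows that $C$ meets $B$ in two points whose multiplicities on $C$ add up to $d$, and one has to deduce that $C$ has an equation $y=cx^d$. In \cite{CT} this is done by following $C$ and a component of $B$ through a chain of blow-ups to bound a $\delta$-invariant from below. The genus formula then makes one of the two points smooth, and the equation is obtained from the Picard group of $C$ or from an induction on coefficients. W.~Chen's extension to Hirzebruch surfaces \cite{WChen} also rests on a bound for the $\delta$-invariant.

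We argue differently. We write a component of $B$ locally as $y=\varphi(x)$ and take a suitable Taylor polynomial $\varphi_k$ of $\varphi$. The rational function $y-\varphi_k(x)$ has at most $d$ poles on $C^\nu$ and a zero of order greater than $d$, so it vanishes identically. This gives the rationality of $C$ and its equation together. A second simplification concerns (c), where one dimension count, covering all degrees $d$, replaces the case analysis of \cite{CT}.

Several ingredients are borrowed. From \cite{CT} we take the B\'ezout argument just mentioned, the separation of tangent from transverse lines, and the idea of substituting the equation of $C$ into that of a component; we indicate each where it is used. Building an auxiliary function from a truncated expansion is a classical device, familiar from Runge's method \cite{Runge}. Lemma~\ref{trunc} is an elementary case of the triangle inequality for branches \cite{GP}, which is one of the tools of \cite{WChen}. The proofs below do not rely on any result of these papers.

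\subsection*{Outline of the paper}
Section~\ref{sec-hyp} contains the argument with Taylor polynomials. In Section~\ref{sec-3C} we treat in turn lines, curves of higher degree and general $B$, and deduce the Theorem. Section~\ref{sec-ex} shows that some of the bounds are attained.

\subsection*{Notation and terminology}
The ground field is $\C$. Homogeneous coordinates are written $(X:Y:Z)$, and $x=X/Z$, $y=Y/Z$. The tangent line to a curve $D$ at a smooth point $q$ is $T_qD$. The members of $\Hyp(B,2)$ of degree $d$, respectively of degree at least $2$, form the sets $\Hyp_d(B,2)$ and $\Hyp_{\geq2}(B,2)$.

A point $q$ of an integral curve $C$ is \emph{unibranch} if it has a single preimage in $C^\nu$. We call this preimage $q$ as well, and write $\ord_q$ for the order of vanishing there. The intersection multiplicity $(C\cdot D)_q$ is then the order of a local equation of $D$, and $\mult_q(C)=\min\{\ord_qu,\ord_qv\}$ for any local coordinates $u,v$ of $\PP^2$ centered at $q$. Thus, if $D$ and $D'$ are smooth and meet transversally at $q$,
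\begin{equation}\label{eq-min}
\min\{(C\cdot D)_q,\ (C\cdot D')_q\}=\mult_q(C).
\end{equation}

\section{Hypertangency and Taylor polynomials}\label{sec-hyp}

\subsection{Preliminaries on contact with a smooth branch}
Let $D$ be a plane curve, smooth at $q$. In affine coordinates centered at $q$ in which $T_qD$ is $y=0$, the curve $D$ is locally the graph $y=\varphi(x)$ of a convergent power series divisible by $x^2$. We denote by $\varphi_k$ the sum of the terms of $\varphi$ of degree at most $k$.

\begin{lemma}\label{trunc}
Let $C\not\subset D$ be an integral curve of degree at least $2$ with a unibranch point of multiplicity $m$ at $q$. For every $k\geq1$,
\[
\ord_q\bigl(y-\varphi_k(x)\bigr)\geq\min\{(C\cdot D)_q,\ (k+1)m\}.
\]
In particular, $(C\cdot T_qD)_q\geq\min\{(C\cdot D)_q,\ 2m\}$.
\end{lemma}

\begin{proof}
Write $y-\varphi_k=(y-\varphi)+(\varphi-\varphi_k)$. The first summand is a local equation of $D$. The second is divisible by $x^{k+1}$, and $\ord_qx\geq m$. The last assertion is the case $k=1$, since $\varphi_1=0$.
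\end{proof}

\subsection{The equation of a hypertangent curve}
The next statement is the core of the proof.

\begin{thm}\label{graph}
Let $C,D\subset\PP^2$ be integral curves of degrees $d,e\geq2$, and let $p=(0:1:0)$ and $q=(0:0:1)$ be unibranch points of $C$. Assume that
\begin{enumerate}[(i)]
\item $\mult_p(C)+\mult_q(C)=d$;
\item the line $Z=0$ meets $C$ only at $p$;
\item $C\cap D=\{q\}$, and $D$ is smooth at $q$ with tangent line $Y=0$.
\end{enumerate}
Then $C$ has equation $y=cx^d$, where $cx^d$ is the first nonzero term of the expansion $y=\varphi(x)$ of $D$ at $q$. Moreover $d\leq e$.
\end{thm}

\begin{proof}
Set $m=\mult_q(C)$. By (i), (ii) and B\'ezout's theorem, the lines $X=0$ and $Z=0$ cut on $C^\nu$ the divisors $(d-m)p+mq$ and $dp$. Hence the functions $x$ and $y$ on $C^\nu$ have a pole only at $p$, of order $m$ and $d$ respectively.

Put $k=\lfloor d/m\rfloor$ and $g=\varphi_k$. As $km\leq d$, the function $y-g(x)$ has at most $d$ poles, counted with multiplicity. On the other hand $(C\cdot D)_q=de$, so Lemma~\ref{trunc} gives
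\[
\ord_q\bigl(y-g(x)\bigr)\geq\min\{de,\ (k+1)m\}>d.
\]
A nonzero rational function has as many zeros as poles, so $y=g(x)$ on $C$. Thus $C$ is the closure of the graph of $g$, and $\deg g=d$.

It remains to see that $g$ is a monomial. For this we shorten the second proof of the Claim in \cite[Theorem 3.3.2]{CT}. Since $p\notin D$, we can choose an affine equation $f$ of $D$ in which $y^e$ has coefficient $1$. Any other monomial $x^iy^j$ of $f$ has $i+j\leq e$ and $j\leq e-1$, hence $i+dj\leq d(e-1)+1$. Therefore
\begin{equation}\label{eq-sub}
f(x,g(x))=g(x)^e+\bigl(\text{terms of degree at most }d(e-1)+1\bigr).
\end{equation}
By (iii) the left side has no root other than $0$, so it is a monomial. Suppose that $g$ has more than one term, and let $cx^d$ and $c'x^r$ be the two highest. We have $r\geq2$, as $x^2$ divides $g$. The two highest terms of $g^e$ are $c^ex^{de}$ and $ec^{e-1}c'x^{d(e-1)+r}$, and both survive in \eqref{eq-sub}, a contradiction.

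So $\varphi_k=cx^d$ is the first nonzero term of $\varphi$. Finally, $d=(D\cdot T_qD)_q\leq e$ by B\'ezout's theorem.
\end{proof}

\section{Curves hyper-bitangent to a 3C-curve}\label{sec-3C}

\subsection{Definition and first properties}
We adopt the terminology of \cite{CT}.

\begin{defi}
Let $B_1,B_2,B_3$ be distinct integral plane curves of degrees $b_1\leq b_2\leq b_3$, and let $N$ be the set of points lying on at least two of them. Their union $B$, of degree $b=b_1+b_2+b_3$, is a \emph{3C-curve} if all points of $N$ are nodes of $B$.
\end{defi}

So exactly two components pass through each point of $N$, and they are smooth and transverse there. In particular $|N|=b_1b_2+b_1b_3+b_2b_3$.

\begin{lemma}\label{names}
Let $B$ be a 3C-curve and $C\in\Hyp(B,2)$. Then $C\cap B$ consists of two distinct unibranch points $p,q$ of $C$, and the components of $B$ can be named $D_0,D_p,D_q$ so that
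\[
C\cap D_p=\{p\},\qquad C\cap D_q=\{q\}.
\]
\end{lemma}

\begin{proof}
The curve $C$ meets all three components, and these have no common point. So $C\cap B$ has at least two points, hence exactly two, each with one preimage in $C^\nu$. Let $D_p$ be a component missing $q$ and $D_q$ a component missing $p$. They are different, because no component misses both points.
\end{proof}

\subsection{Lines}
As in \cite[Proposition 3.2.1]{CT}, we first set aside the tangent lines at points of $N$. In case (b) below, the bound given there is $3b_3(b_3-2)$.

\begin{prop}\label{lines}
Let $B$ be a 3C-curve with $b\geq4$. The number of lines hyper-bitangent to $B$ is
\begin{enumerate}[(a)]
\item exactly $10$, if $b=4$;
\item at most $3b_3$, if $b\geq5$ and $b_2=1$;
\item at most $2|N|$, if $b_2\geq2$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the lines, not contained in $B$, which are tangent to a component at a point of $N$. There are at most $2|N|$ of them, and at most $2b_3$ if $b_2=1$.

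Let $C$ be any other hyper-bitangent line. In the notation of Lemma~\ref{names} we may assume $p\in D_0$. Then $p\in N$, so $\deg D_p=(C\cdot D_p)_p=1$ and $(C\cdot D_0)_p=1$.

If $q\in D_0$, the same holds at $q$, so $\deg D_q=1$ and $\deg D_0=2$. Then $b=4$, and $C$ is one of the four lines joining a point of $B_1\cap B_3$ to a point of $B_2\cap B_3$.

If $q\notin D_0$, then $\deg D_0=1$. Hence $b_2=1$, $\{p\}=B_1\cap B_2$ and $C\cap B_3=\{q\}$. We show that there are at most $n:=b_3$ such lines. Take $p=(0:1:0)$. As $p\notin B_3$, the curve $B_3$ has an equation
\[
F=Y^n+A_1(X,Z)Y^{n-1}+\dots+A_n(X,Z).
\]
Using $Y+A_1/n$ in place of $Y$, we may assume $A_1=0$. For $q=(X_0:Y_0:Z_0)$, the polynomial $F(X_0,t,Z_0)$ has $t=Y_0$ as its only root, and its roots sum to zero. So $q$ lies on the line $Y=0$, which contains at most $n$ points of $B_3$.

This proves (b) and (c), and gives at most $4+4+2$ lines when $b=4$. In that case $B_3$ is a smooth conic. Its tangents at the four points of $B_3\cap N$, the four secants above and its two tangents through $B_1\cap B_2$ are ten distinct lines, each meeting $B$ in two points.
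\end{proof}

\subsection{Curves of degree at least two}

\begin{thm}\label{higher}
Let $B$ be a 3C-curve with $b\geq4$.
\begin{enumerate}[(a)]
\item Let $C\in\Hyp_d(B,2)$ with $d\geq2$. In suitable coordinates $C$ has equation $y=cx^d$, with $c\neq0$, and meets $B$ exactly at the origin and at $(0:1:0)$. In particular $C$ is rational. Moreover $b_1=1$ and $d\leq b_3$, and $d=2$ if $b_2\geq2$.
\item $|\Hyp_{\geq2}(B,2)|\leq b_3\max\{2,b_2\}$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the notation of Lemma~\ref{names}, and write $m_p,m_q$ for the multiplicities of $C$ at $p,q$. The first step condenses the opening of the proof of \cite[Theorem 3.3.1]{CT}. Intersecting $C$ with the line $pq$ gives $m_p+m_q\leq d$. Hence $(C\cdot D_p)_p\geq d>m_p$. By \eqref{eq-min}, the number $(C\cdot D_0)_p$ equals $m_p$ if $p\in D_0$, and it is $0$ otherwise. The same applies at $q$, so
\[
d\deg D_0=(C\cdot D_0)_p+(C\cdot D_0)_q\leq m_p+m_q\leq d.
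\]
Equality must hold throughout. Thus $m_p+m_q=d$ and $D_0$ is the line $pq$; in particular $b_1=1$ and $p,q\in N$. Since $B_3$ is not a line, we may assume $D_q=B_3$.

The lines $T_qD_q$ and $T_pD_p$ cross $D_0$ at the distinct points $q$ and $p$. So we can fix coordinates, depending only on $B$ and $(p,q)$, in which
\[
D_0=\{X=0\},\qquad T_qD_q=\{Y=0\},\qquad T_pD_p=\{Z=0\}.
\]
Hypotheses (i) and (iii) of Theorem~\ref{graph} hold with $D=B_3$. We check (ii). If $b_2=1$, then $D_p$ is the line $Z=0$, and (ii) is clear. If $b_2\geq2$, then $(C\cdot D_p)_p$ and $(C\cdot D_q)_q$ are both at least $2d$, and Lemma~\ref{trunc} gives
\[
2m_p\leq(C\cdot T_pD_p)_p\leq d,\qquad 2m_q\leq(C\cdot T_qD_q)_q\leq d.
\]
As $m_p+m_q=d$, these are all equalities. So (ii) holds in this case too, and $d=2m_q$.

By Theorem~\ref{graph}, we have $d\leq b_3$ and $C$ has equation $y=cx^d$. In particular $m_q=1$, so $d=2$ if $b_2\geq2$. This proves (a).

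The same theorem identifies $cx^d$ as the first term of the expansion of $B_3$ at $q$. Hence the pair $(p,q)$ determines $C$, including its degree. If $b_2=1$, then $p$ is the point $B_1\cap B_2$ and $q\in B_3\cap(B_1\cup B_2)$, which leaves $2b_3$ pairs. If $b_2\geq2$, then $D_0=B_1$, so $p\in B_1\cap B_2$ and $q\in B_1\cap B_3$, which leaves $b_2b_3$ pairs. This proves (b).
\end{proof}

\subsection{General 3C-curves}
Fix $b_1,b_2,b_3$, and let $V$ be the product of the three projective spaces of plane curves of these degrees. A general point of $V$ is a 3C-curve. The group $G=\mathrm{PGL}_3(\C)$, of dimension $8$, acts on $V$.

\begin{thm}\label{general}
For a general $B\in V$, the set $\Hyp_{\geq2}(B,2)$ is empty if $b\geq4$, and $\Hyp(B,2)$ is empty if $b\geq5$.
\end{thm}

\begin{proof}
For $d\geq1$ let $\Gamma_d\subset\PP^2$ be the curve $y=x^d$, marked at the origin and at its point at infinity. Let $W_d\subset V$ be the set of triples in which each curve either contains $\Gamma_d$ or meets it only at marked points. If $B$ is a 3C-curve with $b\geq 4$ and $\Hyp_d(B,2)\neq\emptyset$, then $d\leq b_3$ and $B\in G\cdot W_d$. This is clear for $d=1$, and follows from Theorem~\ref{higher}(a), after rescaling $y$, for $d\geq2$.

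In terms of affine equations $f_1,f_2,f_3$, a triple lies in $W_d$ exactly when each $f_i(x,x^d)$ has at most one nonzero term. On polynomials of degree at most $n$, the linear map $f\mapsto f(x,x^d)$ has image spanned by powers of $x$. There are $n+1$ of these powers if $d=1$. There are at least $2n+1$ if $d\geq2$, since
\[
1,\ x,\ y,\ xy,\ y^2,\ \dots,\ xy^{n-1},\ y^n
\]
then have distinct images. The vanishing of all coefficients but a chosen one therefore imposes $n$ independent linear conditions on $f$ if $d=1$, and at least $2n$ if $d\geq2$. As there are finitely many choices, $W_d$ is closed, with $\codim W_1\geq b$ and $\codim W_d\geq2b$ for $d\geq2$.

The set $W_d$ is invariant under the group $H_d\subset G$ preserving $\Gamma_d$ and its marked points. The group $H_1$ is the stabilizer of two points, so it has dimension $4$. For $d\geq2$ we have $\dim H_d\geq1$, as $H_d$ contains the maps $(x,y)\mapsto(tx,t^dy)$. The fiber of the action map $G\times W_d\to V$ through $(\gamma,w)$ contains $(\gamma h^{-1},hw)$ for all $h\in H_d$. Hence $\dim\overline{G\cdot W_d}\leq\dim W_d+8-\dim H_d$, which gives
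\[
\codim\overline{G\cdot W_1}\geq b-4,\qquad
\codim\overline{G\cdot W_d}\geq2b-7\quad(d\geq2).
\]
The first bound is positive for $b\geq5$, and the second for $b\geq4$. Since only the degrees $d\leq b_3$ occur, in each assertion it suffices to take $B$ outside finitely many proper closed subsets of $V$.
\end{proof}

\begin{proof}[Proof of the Theorem in the Introduction]
A nodal curve with three components is a 3C-curve. Part (a) follows from Theorem~\ref{higher}(a), since lines are rational, and part (c) is contained in Theorem~\ref{general}. For (b) we add the bounds of Proposition~\ref{lines} and Theorem~\ref{higher}(b). If $b_2\geq2$, the sum is $2|N|+b_2b_3$. If $b_2=1$, then $|N|=2b_3+1$, and the sum is $14$ for $b_3=2$ and $5b_3$ for $b_3\geq3$. In every case it is at most $3|N|$.
\end{proof}

\section{Examples}\label{sec-ex}
In both examples $B_1=\{X=0\}$ and $B_2=\{Z=0\}$, while $B_3$ is smooth, is transverse to these lines and misses their common point. So $B$ is a 3C-curve.

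\subsection{Fermat curves}
Let $B_3$ be $Y^n=X^n+Z^n$. The $3n$ lines
\[
Y=\zeta X,\qquad Y=\zeta Z,\qquad X=\eta Z\qquad(\zeta^n=1,\ \eta^n=-1)
\]
each meet $B$ in two points, so Proposition~\ref{lines}(b) is sharp for every $n\geq3$. For $n=2$ the four conics $2Z(\pm Y-Z)=X^2$ and $2X(\pm Y-X)=Z^2$ are hyper-bitangent to $B$, and the bound of Theorem~\ref{higher}(b) is attained. This is the example of \cite[\S4.2]{CT} in other coordinates.

\subsection{Curves of maximal degree}
Let $B_3$ be $y-x^n+y^n=0$ with $n\geq2$, a curve of the kind considered in \cite[\S4.4]{CT}. Its expansion at the origin begins with $x^n$, and substituting $y=x^n$ in its equation gives $x^{n^2}$. So the curve $y=x^n$ is hyper-bitangent to $B$, and the bound $d\leq b_3$ of Theorem~\ref{higher}(a) is sharp.

\begin{thebibliography}{GNSW}

\bibitem[CT]{CT} L.~Caporaso and A.~Turchet, \emph{Hypertangency of plane curves and the algebraic exceptional set}, arXiv:2403.09886.

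\bibitem[ChW]{WChen} W.~Chen, \emph{Algebraic exceptional set of a three-component curve on Hirzebruch surfaces}, arXiv:2507.13280.

\bibitem[ChX]{XChen} X.~Chen, \emph{On algebraic hyperbolicity of log varieties}, Commun. Contemp. Math. \textbf{6} (2004), 513--559.

\bibitem[CZ00]{CZ00} P.~Corvaja and U.~Zannier, \emph{On the diophantine equation $f(a^m,y)=b^n$}, Acta Arith. \textbf{94} (2000), 25--40.

\bibitem[CZ08]{CZ08} P.~Corvaja and U.~Zannier, \emph{Some cases of Vojta's conjecture on integral points over function fields}, J. Algebraic Geom. \textbf{17} (2008), 295--333.

\bibitem[CZ13]{CZ13} P.~Corvaja and U.~Zannier, \emph{Algebraic hyperbolicity of ramified covers of $\mathbb G_m^2$ (and integral points on affine subsets of $\PP^2$)}, J. Differential Geom. \textbf{93} (2013), 355--377.

\bibitem[GP]{GP} E.~R.~Garc\'ia Barroso and A.~P{\l}oski, \emph{An approach to plane algebroid branches}, Rev. Mat. Complut. \textbf{28} (2015), 227--252.

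\bibitem[GNSW]{GNSW} J.~Guo, K.~D.~Nguyen, C.-L.~Sun and J.~T.-Y.~Wang, \emph{Vojta's abc conjecture for algebraic tori and applications over function fields}, arXiv:2106.15881.

\bibitem[Lan]{Lang} S.~Lang, \emph{Hyperbolic and Diophantine analysis}, Bull. Amer. Math. Soc. \textbf{14} (1986), 159--205.

\bibitem[PR]{PR} G.~Pacienza and E.~Rousseau, \emph{On the logarithmic Kobayashi conjecture}, J. Reine Angew. Math. \textbf{611} (2007), 221--235.

\bibitem[Run]{Runge} C.~Runge, \emph{\"Uber ganzzahlige L\"osungen von Gleichungen zwischen zwei Ver\"anderlichen}, J. Reine Angew. Math. \textbf{100} (1887), 425--435.

\end{thebibliography}
\end{document}
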